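\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\po}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\stage}[1]{\bigskip\centerline{\em #1}\nopagebreak\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Stochastic Neumann Problem without Traces]
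{A Boundary Layer Estimate and\\ the Neumann Problem for Stochastic Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stochastic conservation law, zero-flux boundary condition, kinetic solution}
\subjclass[2020]{Primary: 60H15, 35R60, 35L65; Secondary: 35B51}

\begin{abstract}
We give a short proof of the theorem of Frid, Li, Marroquin, Nariyoshi and Zeng that the Neumann problem for a scalar conservation law with multiplicative noise has a unique kinetic solution. The hypotheses and the class of solutions are unchanged. The proof rests on one estimate for the normal flux in a boundary layer, obtained by integrating along straight lines. Combined with doubling of variables, it gives uniqueness and also shows that the viscous approximations form a Cauchy sequence. Strong traces, blow-up limits, Fourier analysis and martingale solutions are not needed.
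\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Let $\cO\subset\R^d$ be a smooth bounded domain with outer unit normal $\nu$, let $T>0$, and put $Q=(0,T)\times\cO$. This paper is about the problem
\begin{align}
&du+\nabla\cdot\Abf(u)\,dt=\Phi(u)\,dW &&\text{in } Q,\label{e:eq}\\
&u(0,\cdot)=u_0 &&\text{in }\cO,\label{e:ic}\\
&\Abf(u)\cdot\nu=0 &&\text{on }(0,T)\times\po\cO,\label{e:bc}
\end{align}
under the hypotheses of \cite{F1}, which are as follows.

The noise is $W=\sum_{k\ge1}\beta_ke_k$, where $(e_k)$ is an orthonormal basis of a Hilbert space $\mathfrak U$ and the $\beta_k$ are independent Brownian motions on a stochastic basis $(\Omega,\cF,\mathbb P,(\cF_t))$ with complete filtration. Its coefficient is given by $\Phi(u)e_k=g_k(\cdot,u(\cdot))$. Here $g_k\in C_c(\bar\cO\times(-M,M))$ for a fixed $M>0$, and $|g_k(x,0)|+|\nabla_xg_k|+|\po_\xi g_k|\le\alpha_k$ with $\sum\alpha_k^2<\infty$. Consequently
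\begin{equation}\label{e:g}
G^2:=\sum_kg_k^2\le C,\qquad
\sum_k|g_k(x,\xi)-g_k(y,\zeta)|^2\le C\big(|x-y|^2+|\xi-\zeta|^2\big).
\end{equation}
The flux $\Abf\in C^3(\R;\R^d)$ and the deterministic datum $u_0$ satisfy, for some $a<b$,
\begin{equation}\label{e:ab}
(-M,M)\subset[a,b],\qquad \Abf(a)=\Abf(b)=0,\qquad a\le u_0\le b .
\end{equation}
Finally, $\abf=\Abf'$ is non-degenerate: there are $\alpha\in(0,1)$ and an interval $(-L_0,L_0)$ containing $[a,b]$ such that
\begin{equation}\label{e:nd}
\big|\{\xi\in(-L_0,L_0):\ |\tau+\abf(\xi)\cdot\kappa|\le\gamma\}\big|\le C\gamma^\alpha
\end{equation}
for all $\gamma>0$, $\tau\in\R$ and unit vectors $\kappa\in\R^d$.

We write $z=(t,x)$, $\nabla=\nabla_x$ and $\nabla_z=(\po_t,\nabla)$. When their arguments are omitted, $g_k$ and $G$ are evaluated at $(x,u(z))$.

\subsection{Definitions and Main Theorem}
The next two definitions are those of \cite{F1}, which adapts them from \cite{DV}.

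\begin{definition}[Kinetic measure]\label{D:m}
A kinetic measure is a random finite non-negative measure $m$ on $[0,T]\times\cO\times\R$ with three properties: $m(\varphi)$ is measurable for every bounded continuous $\varphi$; $\bbE\,m(\{|\xi|\ge R\})\to0$ as $R\to\infty$; and $t\mapsto m(\one_{[0,t]}\phi)$ is predictable for every $\phi\in C_b(\cO\times\R)$.
\end{definition}

\begin{definition}[Kinetic solution]\label{D:u}
A predictable $u\in L^\infty(\Omega\times Q)$ is a kinetic solution of \eqref{e:eq}--\eqref{e:bc} if two conditions hold. First, there is a kinetic measure $m$ such that, for each $\varphi\in C^1_c([0,T)\times\cO\times\R)$, almost surely
\begin{multline}\label{e:kin}
\int_Q\int_\R\one_{u>\xi}\,\big(\po_t\varphi+\abf(\xi)\cdot\nabla\varphi\big)\,d\xi\,dz
+\int_\cO\int_\R\one_{u_0>\xi}\,\varphi(0,x,\xi)\,d\xi\,dx\\
+\sum_k\int_0^T\!\!\int_\cO g_k\,\varphi(z,u)\,dx\,d\beta_k
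+\frac12\int_QG^2\,\po_\xi\varphi(z,u)\,dz=m(\po_\xi\varphi).
\end{multline}
Second, for each $\psi\in C_c^\infty((0,T)\times\R^d)$, almost surely
\begin{equation}\label{e:neu}
\int_Q\big(u\,\po_t\psi+\Abf(u)\cdot\nabla\psi\big)\,dz
+\sum_k\int_0^T\!\!\int_\cO g_k\,\psi\,dx\,d\beta_k=0 .
\end{equation}
\end{definition}

Any mass of $m$ at $t=T$ is invisible in \eqref{e:kin}, and we discard it. Our aim is a simpler proof of the main theorem of \cite{F1}.

\begin{theorem}\label{T:main}
Under the hypotheses above, \eqref{e:eq}--\eqref{e:bc} has exactly one kinetic solution.
\end{theorem}

\subsection{Earlier works and overview of the paper}
B\"urger, Frid and Karlsen \cite{BFK} solved the deterministic problem, deriving uniqueness from the strong trace theorem of Vasseur \cite{Va}. Debussche and Vovelle \cite{DV} carried the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT} over to stochastic equations on the torus. Theorem~\ref{T:main} is due to Frid, Li, Marroquin, Nariyoshi and Zeng \cite{F1}, and theirs is the only earlier proof we know. For uniqueness they prove a stochastic strong trace theorem, using weak traces, a blow-up and a Fourier averaging argument. For existence they solve a parabolic problem by a fixed point method. They then pass to the limit with a second averaging lemma, due to Gess and Hofmanov\'a \cite{GH}, followed by tightness, Skorokhod's representation, martingale identification and the Gy\"ongy--Krylov criterion. Stochastic trace theorems have since been obtained for degenerate parabolic equations \cite{F2} and, without non-degeneracy, at the initial time \cite{EKKM}.

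We replace both the trace theorem and the compactness argument by Theorem~\ref{T:layer}. It says that the mean of $|\Abf(u)\cdot\nu|$ over a thin boundary layer is small, for kinetic solutions and for viscous approximations alike. The idea is that a smoothed level set $\{u>\xi\}$ is almost invariant in the direction $(1,\abf(\xi))$. Nearby levels have almost the same level set, and their directions span $\R^{1+d}$. Hence $u$ oscillates little on scales much smaller than the distance to the boundary. Transporting this information towards the boundary shows that $u$ also oscillates little on scales comparable to that distance. A smoothed version of $\Abf(u)\cdot\nu$ can then be used as a test function in \eqref{e:neu}. We do not reprove the trace theorem of \cite{F1}, which needs no boundary condition and is of independent interest.

Several ideas are borrowed. Joining two points by characteristic segments of nearby levels is a device of the deterministic regularity theory; see Silvestre \cite{Si} and especially Marconi \cite[Lemmas 4.2 and 4.3]{Ma}. Our Lemma~\ref{L:span} is a variant of the first of those lemmas. Ancona, Caravenna, Cliffe and Marconi \cite{ACCM} use the device, with a sum over dyadic scales, to prove H\"older regularity of continuous solutions. We use it in $L^1$, with noise and viscosity. The smallness of the kinetic measure in thin layers is exploited as in \cite{Va}, and subtracting the stochastic integral to get a pathwise identity is taken from \cite{F1}. The doubling computation is that of \cite{DV}, and its use to produce a Cauchy sequence follows Dareiotis, Gerencs\'er and Gess \cite{DGG}. No result of these papers is assumed. Besides It\^o calculus, we quote two textbook facts, stated where they are used: the existence theorem for monotone stochastic equations, and the predictability of optional processes in a Brownian filtration.

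Section~\ref{S:2} proves the boundary layer estimate and Section~\ref{S:3} deduces uniqueness. Section~\ref{S:4} constructs the viscous approximations and Section~\ref{S:5} shows that they converge.

\section{The Boundary Layer Estimate}\label{S:2}

We first put kinetic solutions and viscous approximations in a common form. Given a predictable $u$, let $Z(t)=\int_0^t\Phi(u)\,dW$. By It\^o's isometry and \eqref{e:g},
\begin{equation}\label{e:Z}
\bbE\int_B|Z(t)-Z(s)|^2\,dx\le C|B|\,|t-s|\qquad\text{for Borel sets }B\subset\cO .
\end{equation}

\begin{definition}\label{D:eps}
Let $0\le\ve\le1$. An \emph{$\ve$-solution} with datum $u_0$ is a predictable $u$, together with a kinetic measure $m$, satisfying (i)--(iii) below. Terms containing $\ve$ are omitted if $\ve=0$.

(i) For some constant $C_0$,
\[
\|u\|_{L^\infty(\Omega\times Q)}+\ve\,\bbE\int_Q|\nabla u|^2\,dz+\bbE\,m(1)\le C_0 .
\]

(ii) Let $S\in C^2(\R)$ have bounded $S'$ and $S''$, let $q'=S'\abf$, and let $\psi\in C_c^\infty([0,T)\times\cO)$. Then almost surely
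\begin{multline}\label{e:E}
\int_Q\Big(S(u)(\po_t\psi+\ve\Delta\psi)+q(u)\cdot\nabla\psi+\frac12G^2S''(u)\psi\Big)dz
+\int_\cO S(u_0)\psi(0,x)\,dx\\
+\sum_k\int_0^T\!\!\int_\cO g_kS'(u)\psi\,dx\,d\beta_k=\int\psi(z)S''(\xi)\,dm .
\end{multline}

(iii) Almost surely, the field $V=(u-Z,\ \Abf(u)-\ve\nabla u)$ satisfies
\begin{equation}\label{e:V}
\int_QV\cdot\nabla_z\psi\,dz=0\qquad\text{for all $\psi\in H^1(Q)$ vanishing at $t=0$ and $t=T$.}
\end{equation}
\end{definition}

In \eqref{e:V} the test function may depend on $\omega$ in any way. Note also that if $u$ and $u_0$ take values in a compact interval $I$, then $m$ is concentrated on $\{\xi\in I\}$: use \eqref{e:E} with $S=0$ on $I$ and $S''>0$ elsewhere.

Let $\sigma(x)=\dist(x,\po\cO)$, and extend $\nu$ smoothly to $\bar\cO$ so that $\nu=-\nabla\sigma$ near $\po\cO$. Fix a smooth non-decreasing $\phi_*$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[4,\infty)$. Set
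\[
\Sigma_r=\{z\in Q:\sigma<r\},\qquad \Lambda_r=\{z\in Q:2r<\sigma<4r\},\qquad
\phi_r=\phi_*(\sigma/r).
\]
Then $|\Sigma_r|\le Cr$. For small $r$, the vector $\nabla\phi_r=-|\nabla\phi_r|\nu$ is $O(1/r)$ and vanishes outside $\Lambda_r$.

\begin{lemma}\label{L:kin}
Every kinetic solution is a $0$-solution.
\end{lemma}

\begin{proof}
In \eqref{e:kin} take $\varphi=\psi(z)S'(\xi)\chi(\xi/R)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Since $u$ is bounded and $m$ is finite, letting $R\to\infty$ gives \eqref{e:E}. Next take expectations in \eqref{e:E}, with $S=\xi^2/2$ on a large interval and $\psi=\phi_*((T-t)/r)\phi_r(x)$. As $r\to0$, the integral $\int_Q|\nabla_z\psi|$ stays bounded and $\psi\uparrow1$, so $\bbE\,m(1)<\infty$. Finally, the stochastic term in \eqref{e:neu} equals $-\int_QZ\,\po_t\psi\,dz$. Thus \eqref{e:V} holds almost surely for a countable dense set of $\psi$, and hence for all $\psi$.
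\end{proof}

To an $\ve$-solution we attach the deterministic measure $\mu(B)=\bbE\,m(B\times\R)$ on $\bar Q$. A sequence of $\ve_n$-solutions $u_n$ is \emph{admissible} if $\ve_n\to0$, the constant $C_0$ does not depend on $n$, and the measures $\mu_n$ converge weakly on $\bar Q$ to some $\mu_\infty$. Given the first two conditions, the third holds along a subsequence. A kinetic solution, viewed as a constant sequence, is admissible. We abbreviate
\[
\|F\|_U=\bbE\int_U|F|\,dz,\qquad \Lim=\limsup_{r\to0}\,\limsup_{n\to\infty}.
\]
Definition~\ref{D:u} does not require $a\le u\le b$, so the estimate is stated with a truncation.

\begin{theorem}\label{T:layer}
Let $(u_n)$ be admissible and let $v_n=\min\{b,\max\{a,u_n\}\}$. For every Lipschitz function $H:\bar Q\times[a,b]\to\R$,
\begin{equation}\label{e:H}
\Lim\ \bbE\,\Big|\int_QH(z,v_n)\,\Abf(u_n)\cdot\nabla\phi_r\,dz\Big|=0 .
\end{equation}
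In particular,
\begin{equation}\label{e:flux}
\Lim\ \|\Abf(v_n)\cdot\nabla\phi_r\|_Q=0 .
\end{equation}
\end{theorem}

The proof occupies the rest of this section. We drop the index $n$. Constants $C$ depend only on the data, on $C_0$ and on $H$.

\stage{\#1. Level sets and characteristic directions.}

Let $\rho$ be a probability density on $\R^{1+d}$ that is the square of a smooth function with compact support in the open unit ball. Then $|\nabla_z\rho|^2\le C\rho$. Put $\rho_\ell=\ell^{-1-d}\rho(\cdot/\ell)$. For $0<\eta\le1$ let $S_\eta(s)=\phi_*(3+s/\eta)$, a smooth step rising from $0$ to $1$ on $[-\eta,\eta]$. The function $S_\eta(\cdot-\xi)$ has the flux
\begin{equation}\label{e:q}
q(p)=\int_{-\infty}^p\abf(\zeta)S_\eta'(\zeta-\xi)\,d\zeta=\abf(\xi)S_\eta(p-\xi)+O(\eta),
\end{equation}
uniformly for $p\in\R$ and $\xi\in[a-1,b+1]$. Extend $u$ and $v$ by the value $a$ outside $Q$. For $\xi\in[a,b]$ define
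\[
\cbf(\xi)=(1,\abf(\xi)),\qquad f^\xi=\one_{u>\xi},\qquad f^\xi_\ell=\rho_\ell*f^\xi,\qquad
w^\xi_\ell=\rho_\ell*S_\eta(u-\xi).
\]
Directly from the definitions,
\begin{equation}\label{e:level}
|w^\zeta_\ell-f^\xi_\ell|\le\rho_\ell*\one_{\{|u-\xi|\le|\zeta-\xi|+\eta\}} .
\end{equation}
We measure the oscillation of $v$ at scale $\ell$ by
\[
\osc_\ell(z)=\int\rho_\ell(h)\,|v(z-h)-v(z)|\,dh=\int_a^b|f^\xi_\ell(z)-f^\xi(z)|\,d\xi .
\]
The two expressions agree because $f^\xi(z-h)-f^\xi(z)$ does not change sign as $h$ varies.

\begin{lemma}\label{L:tr}
Let $0<\ell\le1$ and $\ve\le\ell^{3/2}$. If the open $\ell$-neighbourhood $U^\ell$ of a Borel set $U$ lies in $Q$, then for all $\xi\in[a,b]$
\[
\|\cbf(\xi)\cdot\nabla_zw^\xi_\ell\|_U\le
C|U|\Big(\frac\eta\ell+\frac1{\eta^2\ell^{1/2}}\Big)+\frac C{\eta^2}\,\mu(U^\ell).
\]
\end{lemma}

\begin{proof}
Fix $z\in U$ and use \eqref{e:E} with $S=S_\eta(\cdot-\xi)$ and $\psi=\rho_\ell(z-\cdot)$. By \eqref{e:q}, the terms with first derivatives of $\psi$ add up to $-\cbf(\xi)\cdot\nabla_zw^\xi_\ell(z)+O(\eta/\ell)$. The viscous term is $O(\ve\ell^{-2})=O(\ell^{-1/2})$, and the term with $G^2$ is $O(\eta^{-2})$. By It\^o's isometry, the stochastic integral has second moment at most
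\[
C\eta^{-2}\int\Big(\int\psi\,dx\Big)^2dt\le C\eta^{-2}\ell^{-1}.
\]
The right-hand side of \eqref{e:E} has first absolute moment at most $C\eta^{-2}(\rho_\ell*\mu)(z)$. Add these bounds and integrate over $z\in U$.
\end{proof}

\begin{lemma}\label{L:span}
Let $\xi\in[a,b]$, $0<\delta\le1$ and $I=[a,b]\cap[\xi-\delta,\xi+\delta]$. Every $h\in\R^{1+d}$ can be written as
\[
h=\sum_{i=1}^{d+2}s_i\,\cbf(\xi_i),\qquad\text{with}\quad \xi_i\in I,\quad \sum_i|s_i|\le C\delta^{-1/\alpha}|h| .
\]
\end{lemma}

\begin{proof}
The convex hull of $\cbf(I)\cup(-\cbf(I))$ has support function $p(\tau,\kappa)=\max_I|\tau+\abf\cdot\kappa|$. Since $|I|\ge\delta/C$, condition \eqref{e:nd} gives $|\kappa|\le C\delta^{-1/\alpha}p(\tau,\kappa)$. Also $|\tau|\le p(\tau,\kappa)+C|\kappa|$. So $p\ge\delta^{1/\alpha}/C$ on the unit sphere, and the hull contains the ball of that radius about $0$. Now apply Carath\'eodory's theorem.
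\end{proof}

\stage{\#2. Oscillation at scales smaller than the layer.}

\begin{lemma}\label{L:small}
Let $\theta=\alpha/(6+6\alpha)$. For $0<\ell\le R\le1$,
\[
\limsup_{n\to\infty}\|\osc_\ell\|_{\Sigma_R}\le CR\,(\ell/R)^\theta .
\]
\end{lemma}

\begin{proof}
{\em Step 1:} We show that if $\ve\le\ell^{3/2}$ and $|h|\le2\ell$, then
\begin{equation}\label{e:shift}
\int_a^b\|f^\xi_\ell(\cdot+h)-f^\xi_\ell\|_{\Sigma_R}\,d\xi\le CR\,(\ell/R)^\theta .
\end{equation}
Choose $\eta=(\ell/R)^{1/6}$ and $\delta=(\ell/R)^\theta$, so that $\eta\le\delta$ and $\delta^{-1/\alpha}=\delta/\eta$. Fix $\xi$. Lemma~\ref{L:span} joins each $z$ to $z+h$ by a polygonal path whose sides $s_i\cbf(\xi_i)$ do not depend on $z$, with
\[
\sum_i|s_i|\le C\ell\delta/\eta\le CR\delta .
\]
Discard the points $z$ whose distance to $\po Q$ is at most a large multiple of $R\delta$; they have measure at most $CR\delta$. For the other $z\in\Sigma_R$, the path stays in
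\[
U=\{z'\in\Sigma_{CR}:\dist(z',\po Q)>\ell\}.
\]
At the two ends of the $i$-th side replace $f^\xi_\ell$ by $w^{\xi_i}_\ell$, using \eqref{e:level}, and integrate the derivative of $w^{\xi_i}_\ell$ along that side. After integration in $z$ and $\omega$ we get
\[
\|f^\xi_\ell(\cdot+h)-f^\xi_\ell\|_{\Sigma_R}\le CR\delta
+C\|\rho_\ell*\one_{\{|u-\xi|\le2\delta\}}\|_U
+\sum_i|s_i|\,\|\cbf(\xi_i)\cdot\nabla_zw^{\xi_i}_\ell\|_U .
\]
By Lemma~\ref{L:tr} and $\ell=R\eta^6$, the sum is at most
\[
C\,\frac{\ell\delta}\eta\Big(\frac{R\eta}\ell+\frac R{\eta^2\ell^{1/2}}+\frac1{\eta^2}\Big)
=CR\delta\,(1+R^{1/2}+\eta^3)\le CR\delta .
\]
The integral in $\xi$ of the middle term is at most $C\delta|U|\le CR\delta$. This proves \eqref{e:shift}.

{\em Step 2:} We have
\[
f^\xi_\ell-f^\xi_{\ell/2}=\big(f^\xi_\ell-\rho_{\ell/2}*f^\xi_\ell\big)-\big(f^\xi_{\ell/2}-\rho_\ell*f^\xi_{\ell/2}\big),
\]
and each bracket is an average of differences of the kind estimated in \eqref{e:shift}. Summing over dyadic scales gives
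\[
\|\osc_\ell\|_{\Sigma_R}\le CR\,(\ell/R)^\theta+\|\osc_{\ell'}\|_Q
\qquad\text{whenever }\ \ell'=2^{-j}\ell\ge\ve^{2/3},\quad j\ge0.
\]
If $\ve=0$, let $j\to\infty$; the last term tends to $0$ by continuity of translations in $L^1$.

If $\ve>0$ is small, choose $\ell'\in[\ve^{2/3},2\ve^{2/3})$. It remains to see that translations of size at most $\ell'$ change $u$ by $o(1)$ in $\|\cdot\|_Q$ as $\ve\to0$. Points within $2\ell'$ of $\po Q$ contribute $O(\ell')$. Elsewhere, translations in $x$ contribute $O(\ell'\ve^{-1/2})$, by Definition~\ref{D:eps}(i). For translations in $t$ we argue as in \cite{AL}. By \eqref{e:V}, for a.e.\ $t$ and all $\varphi\in H^1(\cO)$,
\[
\int_\cO\big[u-Z\big]_t^{t+s}\,\varphi\,dx=\int_t^{t+s}\!\!\int_\cO(\Abf(u)-\ve\nabla u)\cdot\nabla\varphi\,dx\,dt' .
\]
Take $\varphi=u(t+s)-u(t)$. The Cauchy--Schwarz inequality, \eqref{e:Z} and (i) give
\[
\bbE\int_0^{T-s}\|u(t+s)-u(t)\|^2_{L^2(\cO)}\,dt\le C\big(s^{1/2}+s\,\ve^{-1/2}\big).
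\]
For $0<s\le\ell'$, all these bounds are $O(\ve^{1/6})$.
\end{proof}

\stage{\#3. Oscillation at the scale of the layer.}

Lemma~\ref{L:small} makes $\osc_r$ small on average in a layer of width $Kr$, for large $K$. One integration by parts brings this to the layer $\Lambda_r$.

\begin{lemma}\label{L:large}
$\Lim\ r^{-1}\|\osc_r\|_{\Lambda_r}=0$.
\end{lemma}

\begin{proof}
Fix $K\ge8$ and $\eta\in(0,1]$. The function $Y^\xi=|w^\xi_r-w^\xi_{r/K}|$ is Lipschitz in $z$, with values in $[0,1]$. By \eqref{e:level} with $\zeta=\xi$,
\begin{equation}\label{e:Y}
\Big|\int_a^bY^\xi\,d\xi-\osc_r\Big|\le\osc_{r/K}+4\eta .
\end{equation}
Let $U=\{z\in Q:r<t<T-r,\ 2r<\sigma<Kr\}$. Its neighbourhood $U^r$ lies in the closed subset $\{r\le\sigma\le(K+1)r\}$ of $\bar Q$. Hence
\[
\limsup_{n\to\infty}\mu_n(U^r)\le\mu_\infty\big(\{0<\sigma\le(K+1)r\}\big)\longrightarrow0\qquad\text{as }r\to0 .
\]
Lemma~\ref{L:tr}, with $\ell=r$ and with $\ell=r/K$, therefore gives
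\begin{equation}\label{e:cY}
\Lim\ \sup_{\xi\in[a,b]}\|\cbf(\xi)\cdot\nabla_zY^\xi\|_U\le CK^2\eta .
\end{equation}

Let $\chi$ be affine on $[2r,4r]$ and on $[4r,Kr]$, with $\chi(2r)=\chi(Kr)=0$ and $\chi(4r)=1$. Writing $a_\nu=\abf(\xi)\cdot\nu(x)$, we have in $U$
\[
\cbf(\xi)\cdot\nabla_z\big(\chi(\sigma)\,a_\nu Y^\xi\big)
=-\chi'(\sigma)\,a_\nu^2\,Y^\xi+\chi(\sigma)\,a_\nu\,\cbf(\xi)\cdot\nabla_zY^\xi+O(1).
\]
The integral of the left-hand side over $U$ reduces to terms at $t=r$ and $t=T-r$, which are $O(Kr)$. Moreover $\chi'=1/(2r)$ on $(2r,4r)$, $|\chi'|\le2/(Kr)$ on $(4r,Kr)$, and $|\Lambda_r\setminus U|\le Cr^2$. Thus
\[
\frac1r\|a_\nu^2Y^\xi\|_{\Lambda_r}\le\frac C{Kr}\|Y^\xi\|_{\Sigma_{Kr}}
+C\|\cbf(\xi)\cdot\nabla_zY^\xi\|_U+CKr .
\]
Integrate in $\xi$, and use \eqref{e:Y}, \eqref{e:cY} and Lemma~\ref{L:small} with $R=Kr$:
\[
\Lim\ \frac1r\int_a^b\|a_\nu^2Y^\xi\|_{\Lambda_r}\,d\xi\le C(K^{-\theta}+K^2\eta).
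\]
To remove the weight, note that \eqref{e:nd} gives, for every $\gamma>0$,
\[
\int_a^bY^\xi\,d\xi\le C\gamma^\alpha+\gamma^{-2}\int_a^ba_\nu^2Y^\xi\,d\xi\qquad\text{on }\Lambda_r.
\]
By \eqref{e:Y} and Lemma~\ref{L:small}, now with $\ell=r/K$ and $R=4r$, we conclude that
\[
\Lim\ r^{-1}\|\osc_r\|_{\Lambda_r}\le C\gamma^\alpha+C(1+\gamma^{-2})(K^{-\theta}+K^2\eta).
\]
Let $\eta\to0$, then $K\to\infty$, then $\gamma\to0$.
\end{proof}

\stage{\#4. Testing the Neumann condition.}

\begin{proof}[Conclusion of the proof of Theorem~\ref{T:layer}]
Let $P(z)=H(z,v(z))$ on $(r,T-r)\times\cO$ and $P=0$ elsewhere. Put $P_r=\rho_r*P$, which vanishes at $t=0$ and $t=T$. Since $\int\nabla_z\rho=0$ and $|\nabla_z\rho|^2\le C\rho$, the Cauchy--Schwarz inequality gives on $\Lambda_r$
\begin{align*}
|P_r-P|^2+r^2|\nabla_zP_r|^2&\le C\int\rho_r(h)|P(z-h)-P(z)|^2\,dh\\
&\le C\big(\osc_r+r+\one_{t\notin(2r,T-2r)}\big).
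\end{align*}
By Lemma~\ref{L:large},
\begin{equation}\label{e:P}
\Lim\ \bbE\int_{\Lambda_r}\big(r^{-1}|P_r-P|^2+r\,|\nabla_zP_r|^2\big)\,dz=0 .
\end{equation}
Extend $P_r$ from $\Lambda_r$ to a function $\tilde P$ on $\Sigma_{4r}$ by even reflection across $\{\sigma=2r\}$ along the normals to $\po\cO$. This multiplies the integral of $|\nabla_zP_r|^2$ by at most a constant. Taking $\psi=(1-\phi_r)\tilde P$ in \eqref{e:V} gives
\[
\int_{\Lambda_r}P_r\,(\Abf(u)-\ve\nabla u)\cdot\nabla\phi_r\,dz
=\int_{\Sigma_{4r}}(1-\phi_r)\,V\cdot\nabla_z\tilde P\,dz .
\]
By \eqref{e:Z} and Definition~\ref{D:eps}(i), $\bbE\int_{\Sigma_{4r}}|V|^2\,dz\le Cr$ once $\ve\le r$. So the right-hand side is bounded in $L^1(\Omega)$ by $C(r\,\bbE\int_{\Lambda_r}|\nabla_zP_r|^2)^{1/2}$. On the left, the viscous term tends to $0$ in $L^1(\Omega)$ as $n\to\infty$, and replacing $P_r$ by $H(z,v)$ costs at most $C(r^{-1}\bbE\int_{\Lambda_r}|P_r-P|^2)^{1/2}+Cr$. Hence \eqref{e:P} implies \eqref{e:H}.

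Now take $H=\Abf(v)\cdot\nu(x)$. By \eqref{e:ab} it vanishes wherever $u\ne v$, so the integrand in \eqref{e:H} is $-(\Abf(v)\cdot\nu)^2|\nabla\phi_r|$. As $\int_Q|\nabla\phi_r|\le C$, the Cauchy--Schwarz inequality yields \eqref{e:flux}.
\end{proof}

\section{Maximum Principle, Doubling of Variables and Uniqueness}\label{S:3}

All initial data in this section take values in $[a,b]$. We begin by removing the truncation from Theorem~\ref{T:layer}.

\begin{theorem}[Maximum Principle]\label{T:max}
Every kinetic solution satisfies $a\le u\le b$ a.e.\ in $\Omega\times Q$.
\end{theorem}

\begin{proof}
Let $v$ be the truncation of $u$. Use \eqref{e:E} with $\psi\ge0$ and a convex $S$, where $S$ and $q$ vanish on $[a,b]$. The initial term and both noise terms are zero by \eqref{e:ab}, and the right-hand side is non-negative. Let $S$ tend to $\dist(\cdot,[a,b])$. Then $S(u)\to|u-v|$ and $q(u)\to\lambda(v)(\Abf(u)-\Abf(v))$, where $\lambda$ is the affine function with $\lambda(a)=-1$ and $\lambda(b)=1$. By approximation we may take $\psi=(T-t)\phi_r$, which gives
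\[
\bbE\int_Q|u-v|\,\phi_r\,dz\le\bbE\int_Q(T-t)\,\lambda(v)\big(\Abf(u)-\Abf(v)\big)\cdot\nabla\phi_r\,dz .
\]
The right-hand side tends to $0$ with $r$, by \eqref{e:H} and \eqref{e:flux}.
\end{proof}

Let $\varrho_\delta$ be a standard even mollifier on $\R^d$, supported in the ball of radius $\delta$. For $0\le\phi\in C_c^\infty(\cO)$, small $\delta>0$ and functions $p_1,p_2$ on $\cO$, put
\[
J_\delta(p_1,p_2)=\iiint\phi(x)\varrho_\delta(x-y_1)\varrho_\delta(x-y_2)\,\big(p_1(y_1)-p_2(y_2)\big)_+\,dy_1\,dy_2\,dx .
\]

\begin{proposition}[Doubling of variables]\label{P:double}
For $i=1,2$, let $u_i$ be an $\ve_i$-solution with datum $u_{i,0}$ and with values in $[a,b]$. Then for a.e.\ $t\in(0,T)$
\begin{multline}\label{e:double}
\bbE J_\delta(u_1(t),u_2(t))\le J_\delta(u_{1,0},u_{2,0})
+\sum_{i=1}^2\|\Abf(u_i)\cdot\nabla\phi\|_Q\\
+C_\phi\big(\delta^{1/2}+(\ve_1+\ve_2)\delta^{-2}\big),
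\end{multline}
where $C_\phi$ does not depend on $u_i$, $\ve_i$ or $\delta$.
\end{proposition}

\begin{proof}
Replacing $\cF_t$ by $\cF_{t+}$, we may assume that the filtration is right-continuous. Let $\eta=\delta^{3/2}$, $I=[a-1,b+1]$ and $\cH=L^2(\cO\times I;\phi\,dx\,d\xi)$. Define
\begin{align*}
F_i(t,x,\xi)&=\int\varrho_\delta(x-y)\,S_\eta(u_i(t,y)-\xi)\,dy,\\
N_i(t,x,\xi)&=\int_{[0,t]\times\cO\times[a,b]}\varrho_\delta(x-y)\,S_\eta''(\zeta-\xi)\,dm_i(s,y,\zeta).
\end{align*}
Use \eqref{e:E} with $S=S_\eta(\cdot-\xi)$ and with $\psi$ equal to $\varrho_\delta(x-\cdot)$ times an arbitrary test function of time. By \eqref{e:q} and Fubini's theorem, $F_i$ agrees for a.e.\ $(\omega,t)$ with the c\`adl\`ag $\cH$-valued semimartingale given by $F_i(0-)=\varrho_\delta*S_\eta(u_{i,0}-\xi)$ and
\begin{align*}
dF_i={}&\Big(-\abf(\xi)\cdot\nabla F_i+\frac12\varrho_\delta*\big[G^2(\cdot,u_i)S_\eta''(u_i-\xi)\big]+E_i\Big)dt\\
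&+\sum_k\varrho_\delta*\big[g_k(\cdot,u_i)S_\eta'(u_i-\xi)\big]\,d\beta_k-dN_i ,
\end{align*}
where $|E_i|\le C(\eta\delta^{-1}+\ve_i\delta^{-2})$. We work with this version. Functions that are non-increasing in $\xi$ form a closed subset of $\cH$, so $F_i(t)$ and $F_i(t-)$ are non-increasing in $\xi$ for every $t<T$.

Apply It\^o's product rule to $\la F_1,1-F_2\ra_\cH$ and take expectations. The martingale terms drop out, and the terms with $E_i$ are within the error allowed in \eqref{e:double}. Three groups of terms remain.

{\em The kinetic measures.} Together with the common jumps of $F_1$ and $F_2$, they contribute
\[
\int_{[0,t]}\la F_1(s-),dN_2(s)\ra_\cH+\int_{[0,t]}\la F_2(s)-1,dN_1(s)\ra_\cH .
\]
This is non-positive. Indeed, for $\zeta\in[a,b]$ and any non-increasing $F$,
\[
\int_IF(\xi)S_\eta''(\zeta-\xi)\,d\xi=\int_IS_\eta'(\zeta-\xi)\,dF(\xi)\le0 .
\]

{\em The noise.} Write $p_i=u_i(s,y_i)$. Integrate by parts in $\xi$ in the two terms with $G^2$, and add the covariation of the martingale parts. The result is the integral, against $\phi(x)\varrho_\delta(x-y_1)\varrho_\delta(x-y_2)$, of
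\[
\frac12\sum_k|g_k(y_1,p_1)-g_k(y_2,p_2)|^2\int_IS_\eta'(p_1-\xi)S_\eta'(p_2-\xi)\,d\xi .
\]
The last integral is at most $C/\eta$, and it vanishes unless $|p_1-p_2|\le2\eta$. By \eqref{e:g}, the whole expression is at most $C(\delta^2+\eta^2)/\eta\le C\delta^{1/2}$.

{\em The transport terms.} After an integration by parts in $x$, they equal
\[
\int_0^t\int_\cO\int_IF_1(1-F_2)\,\abf(\xi)\cdot\nabla\phi(x)\,d\xi\,dx\,ds .
\]
Replacing $S_\eta$ by $\one_{(0,\infty)}$ costs at most $C_\phi\eta$. The integral in $\xi$ then becomes the average, against $\varrho_\delta(x-y_1)\varrho_\delta(x-y_2)$, of
\[
\one_{p_1>p_2}\big(\Abf(p_1)-\Abf(p_2)\big)\cdot\nabla\phi(x)\le\sum_{i=1}^2|\Abf(p_i)\cdot\nabla\phi(y_i)|+C_\phi\delta .
\]
This gives the sum in \eqref{e:double}.

The same replacement shows that $\la F_1,1-F_2\ra_\cH$ differs from $J_\delta(u_1,u_2)$ by at most $C_\phi\eta$, at a.e.\ time $t$ and at time $0-$. The proposition follows.
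\end{proof}

\begin{theorem}[Comparison Principle]\label{T:comp}
Kinetic solutions $u_1,u_2$ with data $u_{1,0},u_{2,0}$ satisfy
\[
\bbE\int_\cO(u_1(t)-u_2(t))_+\,dx\le\int_\cO(u_{1,0}-u_{2,0})_+\,dx\qquad\text{for a.e. }t\in(0,T).
\]
In particular, the uniqueness assertion of Theorem~\ref{T:main} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:kin} and Theorem~\ref{T:max}, inequality \eqref{e:double} applies with $\ve_1=\ve_2=0$ and $\phi=\phi_r$. Let $\delta\to0$ and then $r\to0$, along sequences, and use \eqref{e:flux}.
\end{proof}

\section{Existence: The viscous problem}\label{S:4}

Let $(\cF^W_t)$ be the augmented filtration generated by the $\beta_k$; it is contained in $(\cF_t)$.

\begin{theorem}\label{T:visc}
For each $\ve\in(0,1]$ there is an $(\cF^W_t)$-adapted $\ve$-solution $u^\ve$ with datum $u_0$, with values in $[a,b]$, and with kinetic measure $m^\ve=\ve|\nabla u^\ve|^2\delta_{\xi=u^\ve}$. The constant $C_0$ does not depend on $\ve$.
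\end{theorem}

\begin{proof}
{\em Step 1:} We use the following case of the theorem of Pardoux and Krylov--Rozovskii \cite[Theorem 4.2.4]{PR}. Let $X=H^1(\cO)\subset L^2(\cO)\subset X^*$. Suppose that $\Phi$ is Lipschitz from $L^2(\cO)$ into the Hilbert--Schmidt operators $\mathfrak U\to L^2(\cO)$, that $\cA:X\to X^*$ is Lipschitz, and that for some $c>0$
\[
\la\cA p-\cA p',p-p'\ra\le C\|p-p'\|_{L^2}^2-c\,\|p-p'\|_X^2\qquad(p,p'\in X).
\]
Then $du=\cA u\,dt+\Phi(u)\,dW$, $u(0)=u_0$, has a continuous $(\cF_t^W)$-adapted $L^2(\cO)$-valued solution in $L^2(\Omega\times(0,T);X)$.

By \eqref{e:ab}, the function $\tilde\Abf=\one_{[a,b]}\Abf$ is Lipschitz. By \eqref{e:g} and Young's inequality, the theorem therefore applies to
\[
\la\cA p,\varphi\ra=\int_\cO(\tilde\Abf(p)-\ve\nabla p)\cdot\nabla\varphi\,dx .
\]
Let $u=u^\ve$ be the solution.

{\em Step 2:} For $S\in C^2(\R)$ with $S''$ bounded and $\psi\in C^1(\bar Q)$, we have
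\begin{multline}\label{e:ito}
d\int_\cO S(u)\psi\,dx=\la\cA u,S'(u)\psi\ra\,dt
+\int_\cO\Big(S(u)\po_t\psi+\frac12G^2S''(u)\psi\Big)dx\,dt\\
+\sum_k\int_\cO g_kS'(u)\psi\,dx\,d\beta_k .
\end{multline}
To see this, let $\Pi_j$ be the projection on the first $j$ eigenfunctions of the Neumann Laplacian, and apply the finite-dimensional It\^o formula to $\int S(\Pi_ju)\psi\,dx$. The $\Pi_j$ are contractions converging strongly to the identity, both in $L^2(\cO)$ and in $X$. The map $p\mapsto S'(p)\psi$ is continuous on $X$ with linear growth. So every term converges as $j\to\infty$.

{\em Step 3:} In \eqref{e:ito} take $\psi=1$ and a convex $S\ge0$ that vanishes exactly on $[a,b]$. Then $\tilde\Abf S''$, $G^2S''$ and $g_kS'$ vanish identically, so $\int S(u(t))\,dx\le0$. Thus $a\le u\le b$ and $\tilde\Abf(u)=\Abf(u)$. The equation $\po_t(u-Z)=\cA u$ now gives \eqref{e:V}. For $\psi\in C_c^\infty([0,T)\times\cO)$, integration by parts gives
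\[
\la\cA u,S'(u)\psi\ra=\int_\cO\big(q(u)\cdot\nabla\psi+\ve S(u)\Delta\psi-\ve S''(u)|\nabla u|^2\psi\big)\,dx ,
\]
so \eqref{e:ito} implies \eqref{e:E}. Finally take $S=\xi^2/2$ and $\psi=1$. If $\mathbf B'=\Abf$, then $\int_\cO\Abf(u)\cdot\nabla u\,dx=\int_{\po\cO}\mathbf B(u)\cdot\nu$ is bounded independently of $\ve$. Hence so is $\bbE\,m^\ve(1)=\ve\,\bbE\int_Q|\nabla u|^2\,dz$.
\end{proof}

\section{Existence: The limit of vanishing viscosity}\label{S:5}

Choose $\ve_n\downarrow0$ such that the sequence $u_n=u^{\ve_n}$ is admissible.

\begin{proposition}\label{P:cauchy}
The sequence $(u_n)$ is Cauchy in $L^1(\Omega\times Q)$.
\end{proposition}

\begin{proof}
Take $\phi=\phi_r$. The triangle inequality, through the intermediate value $p_2(y_2)$, gives
\[
\int_\cO(\varrho_\delta*\phi_r)\,(p_1-p_2)_+\,dy_1\le J_\delta(p_1,p_2)+J_\delta(p_2,p_2).
\]
Applying \eqref{e:double} to the pairs $(u_n,u_{n'})$ and $(u_{n'},u_{n'})$, we obtain
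\begin{multline*}
\limsup_{n,n'\to\infty}\|(u_n-u_{n'})_+\|_Q\le
C\|1-\varrho_\delta*\phi_r\|_{L^1(\cO)}+2TJ_\delta(u_0,u_0)+2TC_{\phi_r}\delta^{1/2}\\
+4T\limsup_{n\to\infty}\|\Abf(u_n)\cdot\nabla\phi_r\|_Q .
\end{multline*}
Let $\delta\to0$, so that $J_\delta(u_0,u_0)\to0$. Then let $r\to0$ and use \eqref{e:flux}. Exchanging $n$ and $n'$ completes the proof.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{T:main}]
The limit $u$ of $(u_n)$ is predictable and takes values in $[a,b]$, and $u_n\to u$ in $L^2(\Omega\times Q)$ as well. Since $\ve_n\nabla u_n\to0$ in $L^2(\Omega\times Q)$, passing to the limit in \eqref{e:V} gives \eqref{e:neu}. By \eqref{e:g} and It\^o's isometry, the left-hand side of \eqref{e:E} for $u_n$ converges in $L^2(\Omega)$ to the same expression for $u$ with $\ve=0$. It remains to find the kinetic measure.

The measures $m_n=m^{\ve_n}$ are concentrated on $E=[0,T)\times\cO\times[a,b]$, and we have just seen that $m_n(\psi S'')$ converges in $L^2(\Omega)$. Choose countably many products $\psi S''$ whose span is dense in $C_0(E)$. Along a subsequence, $m_n(\psi S'')$ converges almost surely for all of them. By Fatou's lemma, $\bbE\liminf_nm_n(1)\le C_0$. So almost surely $(m_n)$ has a bounded subsequence, and these limits are the values of a unique finite measure $m\ge0$ on $E$. Moreover $\bbE\,m(1)\le C_0$. By density, $m(\varphi)$ is measurable and $m_n(\varphi)\to m(\varphi)$ in $L^1(\Omega)$ for every $\varphi\in C_0(E)$.

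Thus $(u,m)$ satisfies \eqref{e:E} with $\ve=0$. For $S'$ of compact support this is \eqref{e:kin} with $\varphi=\psi S'$, and linear combinations of such functions are dense in $C^1_c([0,T)\times\cO\times\R)$. Hence \eqref{e:kin} holds.

We check Definition~\ref{D:m}. Measurability extends from $C_0(E)$ to bounded continuous functions by dominated convergence, and $m$ vanishes for $\xi\notin[a,b]$. If $\varphi\in C_0(E)$ vanishes after time $t$, then $m(\varphi)$ is $\cF^W_t$-measurable, as a limit of such variables. The c\`adl\`ag process $t\mapsto m(\one_{[0,t]}\phi)$ is therefore adapted to $(\cF^W_{t+})$. An augmented Brownian filtration is right-continuous and all its martingales are continuous, so its c\`adl\`ag adapted processes are predictable \cite[Chapters IV and V]{RY}. Hence $m$ is a kinetic measure and $u$ is a kinetic solution. By Theorem~\ref{T:comp}, it is the only one.
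\end{proof}

\end{document}
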